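\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{newtxtext}
\usepackage{newtxmath}
\usepackage[alphabetic]{amsrefs}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\de}{\partial}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{Each Link in a Box Costs a Handle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Freedman \cite{freedman-box} proved that only $e^{O(\epsilon^{-3})}$ non-split links, lying in disjoint balls, fit in the unit cube when the components of each link are kept $\epsilon$ apart. Earlier bounds \cite{freedman-packing}, \cite{mp} required a nonzero linking number or Milnor invariant, and the packings of Manin and Portnoy \cite{mp} show that the exponent has the right order. We give a shorter proof of Freedman's theorem. His induction on intersection circles is replaced by one observation: a surface which separates the components of a non-split link has a handle inside every ball containing the link. The same count of handles gives his bound for thick knots.
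\end{abstract}

\maketitle

\section{Counting Links}

Our terminology follows \cite{freedman-box}. A smooth link in $\R^3$ is a \emph{true link} if it has at least two components and no 2-sphere in its complement has components of the link on both sides. It is \emph{$\epsilon$-embedded} if distinct components are at distance at least $\epsilon$. A link is the \emph{disjoint union} of $L_1,\dots,L_N$ if it is their union and there are pairwise disjoint 3-balls $D_1,\dots,D_N$, of any shape, with $L_i \subset \Int D_i$. We take balls and surfaces to be polyhedral. This loses nothing, since smooth and polyhedral surfaces in $\R^3$ can be converted into each other by arbitrarily small isotopies. Surfaces may be disconnected, and homology has $\Z/2$ coefficients.

\begin{theorem}[Freedman]\label{thm:links}
	There is an absolute constant $\gamma > 0$ with the following property. If a link in the unit cube $I^3$ is the disjoint union of $\epsilon$-embedded true links $L_1,\dots,L_N$, then $N < e^{\gamma\epsilon^{-3}}$.
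\end{theorem}

The link types of the $L_i$ are arbitrary and may vary with $i$. Two ideas below are Freedman's: sorting the links by how they color a grid of scale $\epsilon$ \cite{freedman-packing}, and bounding the number of links with a given coloring by the complexity of a surface built from that coloring \cite{freedman-box}. Capping off a planar surface is also a standard device. What changes is the proof of the bound for a given coloring. In \cite{freedman-box} a common neighborhood of many links is moved off all the splitting spheres, one circle at a time and in four cases, while its complexity and its components are tracked. Here each link is examined once, by itself, inside its own ball.

\begin{proof}
	We may assume $N \geq 1$, so that $\epsilon \leq \operatorname{diam} I^3 < 2$. Triangulate $\R^3$ by barycentrically subdividing a cubical grid of side $\epsilon/4$. Every simplex has diameter less than $\epsilon/2$. The number $M$ of simplices, of all dimensions, that meet $[-2,3]^3$ is at most $C\epsilon^{-3}$ for an absolute constant $C$.

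	Choose one component $K_i$ of each $L_i$, and let $U_i \subset [-2,3]^3$ be its open $\epsilon$-neighborhood. Define $f_i \colon \R^3 \to [0,1]$ to be $1$ at the vertices at distance less than $\epsilon/2$ from $K_i$, to be $0$ at all other vertices, and to be affine on each simplex. By the bound on diameters, $f_i = 1$ on $K_i$ and $f_i = 0$ outside $U_i$. In particular $f_i = 0$ on $L_i \setminus K_i$. Put
	\[
		Y_i = f_i^{-1}(1/2).
	\]
	This level set misses $L_i$. It contains no vertex, so it is a closed surface across which $f_i - 1/2$ changes sign; being two-sided, it is orientable. It has one face (a triangle or a quadrilateral) in each tetrahedron it meets, and one edge in each 2-simplex it meets. Thus it has at most $M$ edges, and $\dim H_1(Y_i) \leq M$. Since $f_i$ is determined by a set of vertices in $[-2,3]^3$, at most $2^M$ different surfaces occur among $Y_1,\dots,Y_N$.

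	Perturb each ball $D_i$ slightly so that $\de D_i$ is transverse to $Y_i$. We claim that
	\begin{equation}\label{eq:handle}
		Y_i \cap D_i \text{ has a component of positive genus.} \tag{$*$}
	\end{equation}
	Otherwise each component is a sphere with zero or more holes. The circles of $Y_i \cap \de D_i$ bound disjoint disks whose interiors lie just outside $D_i$. Indeed, in $\de D_i$ minus a point they bound disks which are nested or disjoint, and we push the interiors of these outward, larger disks farther. Attaching these disks to $Y_i \cap D_i$ gives a union $\Sigma$ of disjoint embedded spheres with $\Sigma \cap D_i = Y_i \cap D_i$. So $\Sigma$ misses $L_i$; whether it meets the other links is irrelevant. Join $K_i$ to another component of $L_i$ by an arc in $\Int D_i$ transverse to $Y_i$. As $f_i$ goes from $1$ to $0$ along the arc, the arc crosses $Y_i$, and hence $\Sigma$, an odd number of times. It therefore crosses some sphere of $\Sigma$ an odd number of times, and that sphere separates its endpoints. This is impossible for a true link, which proves \eqref{eq:handle}.

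	By \eqref{eq:handle} there are simple closed curves $a_i, b_i \subset Y_i \cap D_i$ which cross exactly once. Fix one of our surfaces $Y$, and consider the indices $i$ with $Y_i = Y$. Because the balls are disjoint, the intersection numbers on $Y$ are $a_i \cdot b_i = 1$ and $a_i \cdot b_j = 0$ for $i \neq j$. So these $a_i$ are linearly independent in $H_1(Y)$, and there are at most $M$ such indices. Summing over $Y$,
	\[
		N \leq M \, 2^M < 4^M \leq e^{\gamma\epsilon^{-3}}, \qquad \text{where } \gamma = C\log 4. \qedhere
	\]
\end{proof}

The proof uses less than was assumed: it is enough that \emph{one} component of each $L_i$ be at distance at least $\epsilon$ from the rest of $L_i$.

\section{Counting Knots}

The second theorem of \cite{freedman-box} concerns thick knots; for copies of a single knot it is contained in \cite{mp}*{Theorem 1.4}. It too follows by counting handles. For this we need a classical consequence of the Loop Theorem \cite{lickorish}*{Chapter 11}: the boundary of a tubular neighborhood of a nontrivial knot is $\pi_1$-injective in the complement of the knot.

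\begin{theorem}[Freedman]
	Let a $C^2$ link in $I^3$ be the disjoint union of nontrivial knots $K_1,\dots,K_N$, each having an embedded normal tube of radius $\epsilon$. Then $N < e^{\gamma\epsilon^{-3}}$, with $\gamma$ as above.
\end{theorem}

\begin{proof}
	Assume $N \geq 1$. The open $\epsilon$-neighborhood $U_i$ of $K_i$ is now an open solid torus with core $K_i$. This forces $\epsilon < 2$, since otherwise $U_i$ would be star-shaped about the center of the cube. Define $f_i$ and $Y_i$ as before, and make $\de D_i$ transverse to $Y_i$. Only \eqref{eq:handle} needs a new argument.

	The surface $Y_i$ lies in $P = U_i \setminus K_i \cong T^2 \times (0,\epsilon)$. Since $f_i$ tends to $1$ at one end of $P$ and to $0$ at the other, a transverse line joining the two ends crosses $Y_i$ an odd number of times. Hence $[Y_i] \neq 0$ in $H_2(P)$. Also, $\R^3 \setminus \Int D_i$ is simply connected and misses $K_i$, so by $\pi_1$-injectivity every loop in $Y_i \setminus \Int D_i$ contracts in $P$.

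	In particular, each circle of $Y_i \cap \de D_i$ bounds a singular disk in $P$. Cut $Y_i$ along these circles and attach each disk to both sides of its cut. This writes $[Y_i]$ as a sum of classes of closed connected surfaces mapped to $P$. The surfaces coming from pieces outside $D_i$ map trivially on $\pi_1$, by the previous paragraph. If \eqref{eq:handle} failed, those coming from pieces inside $D_i$ would be spheres. All the maps would then lift to the universal cover of $P$, which is contractible, giving the contradiction $[Y_i] = 0$.
\end{proof}

\begin{bibdiv}
\begin{biblist}

\bib{freedman-packing}{article}{
      author={Freedman, Michael~H.},
       title={Packing meets topology},
        date={2023},
      eprint={arXiv:2301.00295},
}

\bib{freedman-box}{article}{
      author={Freedman, Michael~H.},
       title={How many links fit in a box?},
        date={2024},
      eprint={arXiv:2412.02989},
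}

\bib{lickorish}{book}{
      author={Lickorish, W. B. Raymond},
       title={An introduction to knot theory},
      series={Graduate Texts in Mathematics},
      volume={175},
   publisher={Springer},
        date={1997},
}

\bib{mp}{article}{
      author={Manin, Fedor},
      author={Portnoy, Elia},
       title={On {F}reedman's link packings},
        date={2026},
     journal={Journal of Topology and Analysis},
      volume={18},
      number={3},
      eprint={arXiv:2308.08064},
}

\end{biblist}
\end{bibdiv}

\end{document}
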